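# Sharp Gain Conditions for Variational Pose Estimation with Changing Landmarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variational pose estimator of Izadi and Sanyal is analyzed when the observed beacons and inertial vectors change arbitrarily in time and need not determine the pose at any instant. For scalar gains and a suitably centered frame, the estimator is shown to be almost globally exponentially stable for all persistently exciting measurements exactly when its rotational inertia times the largest measurement stiffness is at most the square of its rotational damping. A filter that follows the visible beacons reduces general measurements to this centered case. Without the filter, sufficiently large rotational damping gives the same conclusion, subject to a second sharp condition on the translational gains. In that case almost every estimate also converges to a neighborhood of the true state whose size is linear in the measurement noise. Finally, no choice of gains makes the original estimator converge almost globally for all bounded measurements, even if four non-coplanar beacons are always visible.

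## 1 Introduction

A vehicle that navigates with optical and inertial sensors sees different landmarks as it moves, and sometimes sees too few to fix its pose. The estimator of Izadi and Sanyal [1], which extends their attitude estimator [2], makes the estimation error behave like a damped mechanical system on $\mathrm{SE}(3)$. Their main result [1, Theorem 4.1] asserts asymptotic stability with an open dense domain of attraction, for arbitrary positive definite gains. It assumes that the measurements determine the pose at every instant, and it allows the visible beacons to change. However, a change of beacons changes the potential energy, and the Lyapunov computation in [1] omits this contribution.

The later discrete-time stability theorem of Bhatt, Sukumar and Sanyal [3] assumes fixed beacons and inertial vectors. The higher-order filters of Zlotnik and Forbes [4] also use constant references, and their convergence is proved on sublevel sets. For first-order attitude observers, almost global stability with time-varying references under persistent excitation is due to Trumpf et al. [5]; see [6] for a recent extension. Other architectures achieve global convergence by hybrid jumps [7], or handle weak and intermittent measurements through auxiliary states [8, 9, 10]. In linear spaces, second-order estimators with time-varying regressors are known as high-order tuners [11, 12]. The difficulty here is the combination of inertia, time-varying measurements and a compact rotation group. The energy need not decrease, and the initial errors that fail to converge form an unknown set that depends on the future measurements.

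This article replaces instantaneous observability by persistent excitation, which is necessary for uniform exponential stability. It strengthens the conclusion to exponential convergence outside a closed null set. It also finds sharp conditions on the gains, and shows that restrictions are unavoidable: the statement in [1] fails, for every choice of gains, when the beacons may change.

Section 2 describes the measurements. Section 3 recalls the estimator and introduces the centering filter. Section 4 proves the two stability theorems and the bound for noisy measurements. Section 5 constructs the counterexamples for general gains. Section 6 concludes and lists what remains open.

## 2 Navigation with Changing Measurements

### 2.1 Measurement Model

Let $\mathsf g=(R,b)\in\mathrm{SE}(3)$ be the pose. The body velocities $\xi=(\Omega,\nu)$, defined by $\dot R=R\Omega^\times$ and $\dot b=R\nu$, are measured. At time $t$, the columns of $D$ are the known inertial directions and the differences between visible beacon positions, and $p$ is the centroid of the visible beacons. The sensors provide
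$$L=R^{\mathsf T}D,\qquad \bar a=R^{\mathsf T}(p-b).$$
These are weighted by a matrix $W\ge0$ and a scalar $\kappa\ge0$, with $\kappa=0$ when no beacon is visible. Noise is absent except in Corollary 4.4. Put
$$K=DWD^{\mathsf T},\qquad A=\operatorname{tr}(K)I-K,$$
so that $0\le A\le\operatorname{tr}(K)I$.

A *schedule* is a bounded measurable function $t\mapsto(K,p,\kappa)$ on $[0,\infty)$. The class $\mathcal S(k,\bar\kappa,\rho)$ consists of the schedules with $A\le kI$, $\kappa\le\bar\kappa$ and $|p|\le\rho$.

### 2.2 Persistent Excitation

Define the symmetric $6\times6$ matrix $H(t)$ by
$$\zeta^{\mathsf T}H\zeta=\theta^{\mathsf T}A\theta+\kappa|w+\theta\times p|^2,\qquad \zeta=(\theta,w). \tag{1}$$
A schedule is *persistently exciting* (PE), with constants $T,\mu>0$, if
$$\int_t^{t+T}H\ge\mu I\qquad\text{for all }t\ge0. \tag{2}$$
This holds in the setting of [1] with finitely many beacons and weight matrices. It also holds if there are no inertial vectors and three non-collinear beacons are seen periodically, one at a time.

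## 3 The Variational Estimator and Its Error Dynamics

### 3.1 Estimator Equations

Let $\mathbb J,\mathbb D$ be positive definite $6\times 6$ gains, and let $\Phi$ be $C^2$ with $\Phi(0)=0$ and $\Phi'>0$. The estimator of [1, Theorem 3.3] is
$$\mathbb J\dot\varphi=\mathrm{ad}_\varphi^{\mathsf T}\mathbb J\varphi-Z-\mathbb D\varphi,\qquad \hat\xi=\xi-\mathrm{Ad}_{\hat{\mathsf g}^{-1}}\varphi,\qquad \dot{\hat{\mathsf g}}=\hat{\mathsf g}\hat\xi^\vee . \tag{3}$$
Write $\mathsf h=\mathsf g\hat{\mathsf g}^{-1}=(Q,x)$ and $\varphi=(\omega,\upsilon)$. Then
$$\dot Q=Q\omega^\times,\qquad \dot x=Q\upsilon,\qquad Z=\begin{bmatrix}\Phi'(\langle I-Q,K\rangle)S_K(Q)+\kappa p\times y\\ \kappa y\end{bmatrix}, \tag{4}$$
where $S_K(Q)=\mathrm{vex}(KQ-Q^{\mathsf T}K)$ and $y=Q^{\mathsf T}x+(I-Q^{\mathsf T})p$. The term $Z$ is computed from the measurements through $Q^{\mathsf T}D=\hat RL$ and $y=p-\hat R\bar a-\hat b$. For $\Phi(s)=s$, the linearization at $(\mathsf h,\varphi)=(I,0)$ is
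$$\mathbb J\ddot\zeta+\mathbb D\dot\zeta+H\zeta=0. \tag{5}$$

The estimator is called *almost globally exponentially stable* if $(I,0)$ is uniformly locally exponentially stable and its domain of attraction has a complement of measure zero. The domain is then open by continuous dependence, and hence open and dense.

Section 4 uses the gains
$$\mathbb J=\operatorname{diag}(J,mI),\qquad \mathbb D=\operatorname{diag}(d_rI,d_tI),\qquad \Phi(s)=s, \tag{6}$$
for which the error equations are
$$J\dot\omega=J\omega\times\omega-d_r\omega-S_K(Q)-\kappa p\times y,\qquad m\ddot x+d_t\dot x+\kappa x=\kappa(I-Q)p. \tag{7}$$

In the proofs, $Q$ is lifted to a unit quaternion $q=(q_0,\mathbf q)$ with $\dot q=\frac12q\omega$. Both $q=1$ and $q=-1$ represent $Q=I$. With $\mathcal A=\operatorname{diag}(0,A)$ and $a=\mathbf q^{\mathsf T}A\mathbf q$, one has $\langle I-Q,K\rangle=2a$. Differentiating this gives
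$$\tfrac12\,qS_K(Q)=\mathcal Aq-aq. \tag{8}$$
The symbol $\Delta$ denotes the difference of a quantity along two solutions.

**Lemma 3.1.** *If $\Phi(s)=s$ and $(I,0)$ is uniformly exponentially stable, then the schedule is PE.*

*Proof:* Uniform exponential stability passes to (5). So there is a $T$ such that a solution starting from rest at a unit vector $\zeta_0$, at any time $t$, has $|\zeta(t+T)|\le\frac12$. Variation of constants for $\zeta-\zeta_0$ gives
$$\tfrac12\le C\int_t^{t+T}|H\zeta_0|\le C'\Big(\int_t^{t+T}\zeta_0^{\mathsf T}H\zeta_0\Big)^{1/2}.\qquad\square$$

The next lemma uses the Lyapunov function of high-order tuners [11, 12].

**Lemma 3.2.** *Let $A(t)$ be symmetric and measurable, with $0\le A\le I$ and $\int_t^{t+T}A\ge\mu I$ for all $t$. Then $\ddot z+\dot z+Az=0$ is uniformly exponentially stable, with constants depending only on $T,\mu$ and the dimension.*

*Proof:* For $V=|z+\dot z|^2+|\dot z|^2$ one finds
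$$\dot V=-2|\ddot z|^2-2z^{\mathsf T}(A-A^2)z\le0 .$$
If the claim fails, then after time shifts there are admissible $A_n$ and solutions $z_n$ with $V_n(0)=1$ and $V_n(n)\to1$. Thus the $z_n$ are uniformly bounded and $\|\ddot z_n\|_{L^2[0,n]}\to0$. On an interval of any length $l$,
$$\sup|\dot z|\le 2\sup|z|/l+\sqrt l\,\|\ddot z\|_{L^2}. \tag{9}$$
Hence $\dot z_n\to0$ uniformly on $[0,T]$, and $|z_n(0)|\to1$. The equation now gives $A_nz_n(0)\to0$ in $L^2[0,T]$, contradicting $\int_0^TA_n\ge\mu I$. $\square$

### 3.2 Implementation in a Frame that Follows the Beacons

The following filter maintains a virtual beacon, called the *anchor*. It is similar in spirit to the auxiliary states of [8, 9]. Fix $\ell>0$, start the clock when a beacon is seen, and solve
$$\dot c=\ell\kappa(p-c),\qquad \dot\alpha=\alpha\times\Omega-\nu+\ell\kappa(\bar a-\alpha),\qquad (c,\alpha)(0)=(p,\bar a)(0). \tag{10}$$
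Both $c$ and $R\alpha+b$ satisfy the first equation with the same initial value, so they are equal.

The translated pose $(R,b-c)$ therefore has the measured velocities $(\Omega,\ \nu-\ell\kappa(\bar a-\alpha))$. In the translated frame, the anchor is a beacon at the origin with body coordinates $\alpha$. Also $p-c=R(\bar a-\alpha)$ is a new vector measurement.

The *anchored estimator* is (3) applied to the translated pose. It uses the anchor as its centroid, with any constant positive weight, and adds the new vector with weight $\kappa$. Its centroid is identically zero, and its matrix $A_c$ is given by
$$\theta^{\mathsf T}A_c\theta=\theta^{\mathsf T}A\theta+\kappa|\theta\times(p-c)|^2.$$
Adding $c$ to its position estimate gives an estimate in the original frame, with position error $x+(I-Q)c$.

**Lemma 3.3.** *For a PE schedule in $\mathcal S(k,\bar\kappa,\rho)$, one has $|c|\le\rho$, $A_c\le(k+4\bar\kappa\rho^2)I$, and*
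$$\int_t^{t+T}A_c\ge\frac{\mu}{2(1+\ell^2\bar\kappa^2T^2)}\,I.$$

*Proof:* The first two bounds hold because $c$ is a weighted average of past centroids. For a unit vector $\theta$, put $\mathcal I=\int_t^{t+T}\theta^{\mathsf T}A_c\theta$. By (10) and the Cauchy–Schwarz inequality, $|\theta\times(c(s)-c(t))|^2\le\ell^2\bar\kappa T\mathcal I$ for $s\in[t,t+T]$. Applying (2) to $\zeta=(\theta,-\theta\times c(t))$ gives $\mu\le2(1+\ell^2\bar\kappa^2T^2)\mathcal I$. $\square$

## 4 Stability and Robustness under Persistent Excitation

### 4.1 The Sharp Condition in a Centered Frame

**Theorem 4.1.** *Use the gains (6) with $J=jI$. Let $p\equiv0$ and let $\kappa>0$ be constant.*

*(i) Suppose $jk\le d_r^2$ and $A\le kI$. Then the estimator is almost globally exponentially stable if and only if the schedule is PE. In that case, an error with $\omega(0)=0$ converges to $(I,0)$ if and only if $Q(0)$ is not a rotation by $\pi$.*

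*(ii) If $jk>d_r^2$, there is a PE schedule with $\operatorname{tr}K=k$ for which $(I,0)$ is unstable.*

*Proof:* The translation obeys $m\ddot x+d_t\dot x+\kappa x=0$ and does not affect the attitude, so only the attitude needs attention. Rescale time so that $j=d_r=1$, which multiplies $A$ by $j/d_r^2$.

In (i), necessity is Lemma 3.1, so assume PE and $0\le A\le I$. Lemma 3.2 gives uniform local exponential stability, since the nonlinear remainder is uniformly quadratic. Put
$$v=|\dot q|=|\omega|/2,\qquad F=\mathcal Aq-aq,\qquad r=\mathbf q^{\mathsf T}(A-A^2)\mathbf q\ge0.$$
Equations (7) and (8) give
$$\ddot q+\dot q=-F-v^2q,\qquad \ddot q_0+\dot q_0=\lambda q_0,\qquad \lambda=a-v^2. \tag{11}$$
Thus $\frac{d}{dt}v^2=-2v^2-2\dot q\cdot F$ and $|F|^2=a-a^2-r$. In particular,
$$\dot v\le -v+|F|\le-(v-\tfrac12)-(a-\tfrac12)^2. \tag{12}$$
So the region $v<\frac12$ is forward invariant.

*Step 1: a monotone quantity.* In this region define $\gamma\in[0,\frac12)$ by $\gamma-\gamma^2=v^2$, and put
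$$G=(1-2\gamma)q_0^2+2q_0\dot q_0. \tag{13}$$
Note that $|G|\le2|q_0|$. By (11),
$$\tfrac12\dot G=(\dot q_0-\gamma q_0)^2+(a-\gamma-\dot\gamma)q_0^2 .$$
Moreover,
$$(1-2\gamma)\dot\gamma=-2v^2-2\dot q\cdot F=-v^2-|\dot q+F|^2+|F|^2.$$
Substituting $v^2=\gamma-\gamma^2$ and $|F|^2=a-a^2-r$ yields
$$\tfrac12\dot G=(\dot q_0-\gamma q_0)^2+\frac{q_0^2}{1-2\gamma}\Big[(a-\gamma)^2+|\dot q+F|^2+r\Big]\ge0. \tag{14}$$

*Step 2: a criterion for convergence.* Suppose that, from some time on, $v<\frac12$ and $|q_0|$ is bounded away from zero. Put $u=\dot q_0/q_0$. Since $G$ is bounded, (14) shows that $u-\gamma$ and $a-\gamma$ are square integrable. The primitive $\log|q_0|$ of $u$ is bounded, so the time averages of $\gamma$ and $a$ tend to zero.

Since $v^2\le\gamma$, there are intervals of length $T$ on which $\int(a+v^2)$ is arbitrarily small. On such an interval $\mathbf q$ is nearly constant, so (2) forces it to be nearly zero. Also $v$ is small at some point of the interval. Uniform local stability then gives convergence.

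In particular, the error converges if at some time $v<\frac12$ and $G>0$. When $\omega(0)=0$, one has $G(0)=q_0(0)^2$, and $q_0(0)=0$ implies $q_0\equiv0$ by (11). This proves the last assertion of (i).

*Step 3: solutions that do not converge.* We claim that such a solution either has $q_0\equiv0$ or, for some integer $N$, satisfies
$$v(t)\le1,\qquad 0<|q_0(t)|\le N|q_0(s)|e^{-(t-s)}\qquad(t\ge s\ge N). \tag{15}$$
Assume $q_0\not\equiv0$.

First suppose that $v<\frac12$ from some time on, and consider only those times. By Step 2, $G\le0$. A zero of $q_0$ would be simple, and (14) would make $G$ positive just after it. So $q_0$ has no zeros. Since $G=q_0^2(1-2\gamma+2u)$, we have $u<0$. Thus $|q_0|$ decreases, and its limit is zero by Step 2.

Next, $\dot u=\lambda-u-u^2\le1-u-u^2$. This would cause blow-up if $u<-2$, so $u\ge-2$ and $-G\le4q_0^2$. The inequality $\dot G\ge2q_0^2(u-\gamma)^2$ implies both
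$$\dot G\ge-2G\qquad\text{and}\qquad\dot G\ge2\dot q_0^2 ,$$
the first because $(u-\gamma+1)^2\ge0$ and the second because $u<0\le\gamma$. Consequently
$$\int_t^\infty\dot q_0^2\le\tfrac12|G(t)|\le2q_0(s)^2e^{-2(t-s)}.$$
Applying Cauchy–Schwarz on successive unit intervals gives $|q_0(t)|\le\int_t^\infty|\dot q_0|\le3|q_0(s)|e^{-(t-s)}$. This proves (15) in the first case.

Now suppose that $v\ge\frac12$ at all times. By (12), $v-\frac12=O(e^{-t})$ and $\int e^t(a-\frac12)^2<\infty$. Hence $\lambda-\frac14$ is integrable. By Levinson's theorem on integrable perturbations of constant systems with distinct eigenvalues [13, Ch. 3, Theorem 8.1], the equation for $q_0$ has a basis of solutions asymptotic to $e^{(-1\pm\sqrt2)t/2}$. Since $q_0$ is bounded, it is a multiple of the decaying solution. Its exponent is below $-1$, so (15) holds again.

*Step 4: the exceptional set is null.* Initial states with $q_0=0$ form a null set. It remains to treat the Borel set of initial states satisfying (15) for a fixed $N$.

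By (8), $S_K=2\operatorname{vec}\big(q^*(\mathcal A-\frac12I)q\big)$, where $\operatorname{vec}$ denotes the vector part. Since $\|\mathcal A-\frac12I\|\le\frac12$, we have $|\Delta S_K|\le2|\Delta q|$. Thus any two solutions obey
$$\tfrac d{dt}|\Delta q|\le\tfrac12|\Delta\omega|,\qquad \tfrac d{dt}|\Delta\omega|\le-|\Delta\omega|+2|\Delta q| .$$
It follows that $3|\Delta q|+|\Delta\omega|$ grows at most like $e^{2t/3}$. This quantity bounds $|\Delta\lambda|$ when both solutions have $v\le1$.

Take two solutions $q,\tilde q$ satisfying (15). Suppose that at a time $s\ge N$ they have $\Delta q=0$ and $\Delta\omega$ parallel to $\mathbf q$. The Wronskian $\mathcal W=\dot q_0\tilde q_0-q_0\dot{\tilde q}_0$ satisfies
$$\tfrac d{dt}(e^t\mathcal W)=e^t\,\Delta\lambda\,q_0\tilde q_0 .$$
Also $e^t\mathcal W\to0$, because $q_0$ and $\tilde q_0$ are $O(e^{-t})$ and their derivatives tend to zero by (11). Using $\dot q_0=-\frac12\mathbf q\cdot\omega$, we obtain at time $s$
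$$\tfrac12|q_0||\mathbf q||\Delta\omega|=|\mathcal W|\le N^2q_0^2|\Delta\omega|\int_0^\infty e^{-t/3}dt=3N^2q_0^2|\Delta\omega|.$$
Since $|q_0(s)|\le Ne^{N-s}$, this forces $\Delta\omega=0$ once $s$ is large in terms of $N$.

At such a time, for each $q$, the possible values of $\omega$ meet every line parallel to $\mathbf q$ at most once. By Fubini's theorem the set of these states is null. The flow is a diffeomorphism, so the set of initial states is null too. This proves (i).

*Step 5: sharpness.* In the normalized variables $k>1$. Choose $0<\varpi^2<k-1$ and put $\Lambda(s)=(s+i\varpi)^2+(s+i\varpi)$. The function
$$f_k(s)=|\Lambda(s)|^2+k\operatorname{Re}\Lambda(s)\quad\text{has}\quad f_k(0)=\varpi^2(\varpi^2+1-k)<0. \tag{16}$$
It therefore has a root $s>0$.

Take $K=knn^{\mathsf T}$ with $n=(-\sin\varpi t,\cos\varpi t,0)$, which is PE. Identify the horizontal plane with $\mathbb C$. There $A\theta=ke^{i\varpi t}\operatorname{Re}(e^{-i\varpi t}\theta)$, and $\theta=e^{(s+i\varpi)t}/\Lambda(s)$ solves $\ddot\theta+\dot\theta+A\theta=0$. The periodic linearization has a multiplier outside the unit circle, which proves (ii). $\square$

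Lemma 3.3 and Theorem 4.1 give gains that work at every level of excitation.

**Corollary 4.2.** *Use the gains (6) with $J=jI$ and $j(k+4\bar\kappa\rho^2)\le d_r^2$. Then the anchored estimator is almost globally exponentially stable for every PE schedule in $\mathcal S(k,\bar\kappa,\rho)$.*

### 4.2 The Estimator in a Fixed Frame

The next result concerns (3) exactly as given, with a moving centroid and no auxiliary state.

**Theorem 4.3.** *Use the gains (6) with any $J>0$.*

*(i) Suppose $m\bar\kappa\le d_t^2$. For all $k,\rho,T,\mu$ there is a $d_*$ with the following property. If $d_r\ge d_*$, the estimator is almost globally exponentially stable for every schedule in $\mathcal S(k,\bar\kappa,\rho)$ satisfying (2).*

*(ii) If $m\bar\kappa>d_t^2$, then for each $\rho>0$ there is a PE schedule in $\mathcal S(0,\bar\kappa,\rho)$ for which $(I,0)$ is unstable for every $d_r$.*

*Proof:* Normalize to $m=d_t=1$, which multiplies $\kappa$ by $m/d_t^2$. Put $\epsilon=1/d_r$. In (i) we have $0\le\kappa\le1$, and constants $C$ are independent of the schedule and of small $\epsilon$.

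By (2), Lemma 3.2 applies to $\kappa I$. Let $c$ now denote the solution of $\ddot c+\dot c+\kappa c=\kappa p$ with zero initial data. Then $|c|+|\dot c|\le C$. Put
$$e=p-c,\qquad X_1=x+(Q-I)c,\qquad X_2=Q\upsilon+(Q-I)\dot c,\qquad X=(X_1,X_2).$$
Equations (7) become
$$\dot X_1=X_2+Q(\omega\times c),\qquad \dot X_2=-X_2-\kappa X_1+Q(\omega\times\dot c), \tag{17}$$
$$J\dot\omega=J\omega\times\omega-\omega/\epsilon-\tau-\kappa p\times Q^{\mathsf T}X_1, \tag{18}$$
where $\tau=S_K(Q)+\kappa p\times(e-Q^{\mathsf T}e)$.

*Step 1: the reduced flow is projective.* Consider $\dot q=-\frac\epsilon2q\tau$. Up to a real number, $p\times(e-Q^{\mathsf T}e)$ equals the quaternion $(q^*eq-e)p$. Hence $\frac12q\tau$ equals $\mathcal Aq+\kappa(e\times\mathbf q)p$ up to a multiple of $q$. The reduced flow is therefore the radial projection of the linear system
$$\dot w_0=\epsilon\kappa(p\times e)\cdot\mathbf w,\qquad \dot{\mathbf w}=-\epsilon B\mathbf w,\qquad B\theta=A\theta+\kappa p\times(\theta\times e).$$
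This is related to the explicit solution of the first-order attitude filter in [14].

For a unit vector $\theta$, put $z=\theta\times c$ and $f=\theta\times e$, so that $\ddot z+\dot z=\kappa f$. Expanding gives
$$\theta^{\mathsf T}B\theta=\mathcal D+\tfrac d{dt}\big(|\dot z|^2+z\cdot\dot z+\tfrac12|z|^2\big),\qquad \mathcal D=\theta^{\mathsf T}A\theta+(\kappa-\kappa^2)|f|^2+|\ddot z|^2\ge0 .$$

The integral of $\mathcal D$ over intervals of some fixed length has a uniform positive lower bound. Otherwise there are schedules, unit vectors and intervals $[t_n,t_n+n]$ on which it tends to zero. By (9), $\dot z\to0$ uniformly on $[t_n,t_n+T]$. On that interval
$$\int\kappa|f|^2=\int\big((\kappa-\kappa^2)|f|^2+|\ddot z+\dot z|^2\big)\to0 .$$
This contradicts (2) with $\zeta=(\theta,-z(t_n))$.

The total derivative contributes a bounded amount, so $\int_t^{t+l}\theta^{\mathsf T}B\theta\ge1$ for some fixed $l$. The transition matrix of $\mathbf w$ over such an interval is $I-\epsilon\int B+O(\epsilon^2)$, which has norm at most $1-\epsilon/2$. Thus $\mathbf w$ decays like $Ce^{-\epsilon t/C}$, and $w_0$ changes in total by at most $C$ times the initial value of $|\mathbf w|$.

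Over any interval of length $\Theta/\epsilon$, the reduced flow map consequently has the form
$$P(q)=\frac{(q_0+\beta\cdot\mathbf q,\ N\mathbf q)}{|(q_0+\beta\cdot\mathbf q,\ N\mathbf q)|},\qquad |\beta|\le\beta_0,\quad \|N\|\le\eta:=Ce^{-\Theta/C}, \tag{19}$$
with $\beta_0$ independent of $\Theta$. Put $r_0=1/(4+4\beta_0)$, and fix $\Theta$ so that $\eta\le r_0/4\le1/16$. Constants $C_\Theta$ may also depend on $\Theta$.

*Step 2: comparison with the reduced flow.* Put $Y=(\omega,X)$. By (7) and Lemma 3.2, $(x,\dot x)$ is eventually bounded by $C$. It is bounded by $C$ for all $t\ge s$ if $|Y(s)|\le1$. Estimating $\omega^{\mathsf T}J\omega$ by (18), and then $X$ by (17), shows that eventually $|Y|\le C\epsilon$. When $|Y(s)|\le1$, the same estimates give
$$|\omega|\le Ce^{-(t-s)/(C\epsilon)}+C\epsilon,\qquad |X|\le Ce^{-(t-s)/C}+C\epsilon. \tag{20}$$

For two solutions with $|Y(s)|\le1$, put $\delta=|\Delta q(s)|+|\Delta Y(s)|$ and $\Xi(t)=\sup_{[s,t]}(|\Delta q|+|\Delta X|)$. Subtracting their equations and using (20) gives, in turn,
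$$|\Delta\omega|\le C\delta e^{-(t-s)/(C\epsilon)}+C\epsilon\Xi,$$
$$|\Delta X|\le C\delta e^{-(t-s)/C}+C\epsilon\Xi+C\epsilon\delta,\qquad |\Delta q|\le C\delta+C\epsilon\int_s^t\Xi .$$
For small $\epsilon$, Gronwall's inequality yields $\Xi\le C_\Theta\delta$ on $[s,s+\Theta/\epsilon]$. On this interval, therefore, $\int|Y|\le C_\Theta$ and $\int|\Delta Y|\le C_\Theta\delta$.

Solve (18) for its term $\omega/\epsilon$, substitute in $\dot q=\frac12q\omega$, and integrate by parts. This gives $q(t)=q(s)-\frac\epsilon2\int_s^tq\tau+\mathcal R$, where
$$\mathcal R=-\frac\epsilon2\big[q\,(J\omega)\big]_s^t+\frac\epsilon2\int_s^tq\Big(\tfrac12\omega\,(J\omega)+J\omega\times\omega-\kappa p\times Q^{\mathsf T}X_1\Big).$$
Hence $|\mathcal R|\le C_\Theta\epsilon$ and $|\Delta\mathcal R|\le C_\Theta\epsilon\delta$.

The reduced field is $\epsilon$ times a polynomial in $q$ with bounded coefficients. Apply Gronwall's inequality first to the deviation from the reduced solution, and then to the difference of two such deviations. It follows that the map $(q,Y)\mapsto(q',Y')$ over this interval satisfies, on $|Y|\le1$,
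$$q'=P(q)+E,\qquad |E|+|Y'|\le C_\Theta\epsilon,\qquad |\Delta E|+|\Delta Y'|\le C_\Theta\epsilon\,(|\Delta q|+|\Delta Y|). \tag{21}$$

*Step 3: local convergence.* Sample the solutions at intervals of length $\Theta/\epsilon$. For small $\epsilon$, every solution eventually has $|Y|\le1$ at all sampling times. Let $\mathcal N=\{|\mathbf q|\le r_0,\ |Y|\le1\}$. On $\mathcal N$ we have $|q_0+\beta\cdot\mathbf q|\ge\frac12$, so the vector part of $P(q)$ has norm at most $2\eta|\mathbf q|$. Comparing with the nearer equilibrium $(\pm1,0)$ in (21) shows that $\mathcal N$ is mapped into itself, with
$$|\mathbf q'|+|Y'|\le\tfrac12(|\mathbf q|+|Y|). \tag{22}$$
Together with the bounds between samples in Step 2, this proves uniform local exponential stability.

*Step 4: the exceptional set is null.* We use an invariant cone, as in hyperbolic dynamics. Consider two solutions that, from some sampling time on, have $|Y|\le1$ and $|\mathbf q|>r_0$ at every sample. Use the coordinates $\chi=q_0/|\mathbf q|$ and $n=\mathbf q/|\mathbf q|$. In them,
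$$\chi_P=(\chi+\beta\cdot n)/\sigma,\qquad n_P=Nn/\sigma,\qquad \sigma=|Nn|\le\eta .$$
By (21), the vector part of $P(q)$ has norm at least $r_0/2$, so $|\chi_P|\le2/r_0$ for both solutions. Subtraction gives
$$\sigma|\Delta\chi_P|\ge|\Delta\chi|-(\beta_0+1)|\Delta n|,\qquad \sigma|\Delta n_P|\le2\eta|\Delta n| .$$

Put $M=2(\beta_0+1)$ and suppose $|\Delta\chi|\ge M(|\Delta n|+|\Delta Y|)$. Then
$$|\Delta\chi_P|\ge\frac{|\Delta\chi|}{2\sigma},\qquad M|\Delta n_P|\le\frac{|\Delta\chi|}{8\sigma}.$$
The errors in (21) contribute at most $C_\Theta\epsilon|\Delta\chi|$. For small $\epsilon$, the cone inequality therefore holds at the next sample, and $|\Delta\chi'|\ge|\Delta\chi|/(4\sigma)\ge4|\Delta\chi|$.

Since $|\chi|\le1/r_0$ at all samples, this is impossible unless $\Delta\chi=0$. The states of such solutions thus meet each line $(n,Y)=\text{const}$ at most once, and form a null set. A countable union over sampling times proves (i).

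*Step 5: sharpness.* Now $\bar\kappa>1$. Take $K=0$ and $\kappa=\bar\kappa$. Choose the third axis along an eigenvector of $J$, with eigenvalue $J_3$. Let $p=\rho e^{i\varpi t}$ in the horizontal plane, with $0<\varpi^2<\kappa-1$. This schedule is PE.

In (5), take $\theta=e^{st}e_3$ and a horizontal translation such that $y=i\rho\,e^{(s+i\varpi)t}\Lambda/(\Lambda+\kappa)$. The translational equation then holds. The rotational equation reduces to
$$J_3s^2+d_rs+\kappa\rho^2\frac{f_\kappa(s)}{|\Lambda(s)+\kappa|^2}=0. \tag{23}$$
The left side is continuous for $s\ge0$, negative at $s=0$ by (16), and positive for large $s$. A positive root gives instability. $\square$

### 4.3 Measurement Noise

Let the measurements be $\xi+\tilde\xi$, $L+\tilde L$ and $\bar a+\tilde a$, with measurable noise of size
$$\mathsf n=\operatorname*{ess\,sup}_t\big(|\mathrm{Ad}_{\mathsf g}\tilde\xi|+\|DW\tilde L^{\mathsf T}\|+|\tilde a|\big).$$

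**Corollary 4.4.** *Fix gains as in Theorem 4.3(i), with $d_*$ enlarged if necessary. There are $\mathsf n_0,C>0$ such that, for each schedule in that theorem and each noise signal with $\mathsf n\le\mathsf n_0$, almost every initial error satisfies*
$$\limsup_{t\to\infty}\big(\|Q-I\|+|x|+|\varphi|\big)\le C\mathsf n .$$

*Proof:* Velocity noise changes the kinematics to $\dot{\mathsf h}=\mathsf h\varphi^\vee-(\mathrm{Ad}_{\mathsf g}\tilde\xi)^\vee\mathsf h$. The pair $(x,Q\upsilon)$ then obeys the same stable linear system as before, with bounded forcing and an $O(\mathsf n)$ change in its coefficients. Hence every solution still has $|Y|\le1$ eventually.

On bounded sets, the noise changes the vector field by $O(\mathsf n)$ in $C^1$. Since $\epsilon$ is fixed, (21) persists for small $\mathsf n$ with its constant doubled. By Step 4, almost every solution enters $\mathcal N$. There (22) holds with an added term $C\mathsf n$. Iterating it, and applying Gronwall's inequality between samples, gives the bound. $\square$

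## 5 Failure of Almost Global Convergence for General Gains

We use the following standard fact [15]. Let $\mathcal M$ be a compact manifold of equilibria of a smooth vector field. Suppose that, at each point of $\mathcal M$, the linearization has $\dim\mathcal M$ zero eigenvalues and all the others have negative real part. Then nearby solutions converge uniformly and exponentially to points of $\mathcal M$. The limit map is smooth, and its differential on $\mathcal M$ is the spectral projection onto the tangent space.

**Lemma 5.1.** *Let $\mathsf D$ be a positive definite $3\times3$ matrix that is not a multiple of $I$. There are a compact set $\mathcal B\subset\mathrm{SO}(3)\setminus\{I\}$ with nonempty interior, and a piecewise constant $K_0>0$ on a finite interval, such that the flow of*
$$\dot Q=Q\omega^\times,\qquad \mathsf D\omega=-S_{K_0}(Q) \tag{24}$$
*over that interval maps $\mathcal B$ into its interior.*

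*Proof:* Call a continuous map on a compact subset of $\mathrm{SO}(3)$ *attainable* if it is a uniform limit of flow maps of (24) with piecewise constant $K_0\ge0$. Uniform limits of attainable maps are attainable. So are compositions: approximate the outer map first, and use the continuity of its approximation.

Let $\mathcal E=\{n:n^{\mathsf T}\mathsf Dn=1\}$. For $n\in\mathcal E$, let $C_n$ be the circle of rotations about $n$. Write $[\chi,n]$ for the rotation whose quaternion is proportional to $(\chi,n)$. These points, with $\chi\in\mathbb R$, make up $C_n\setminus\{I\}$.

For $K_0=nn^{\mathsf T}$, equation (24) reads $\mathsf D\omega=n\times Q^{\mathsf T}n$. Its linearization on $C_n$ is $\mathsf D\dot\theta=-(|n|^2I-nn^{\mathsf T})\theta$. So there is an attainable limit map $\pi_n$ onto $C_n$, defined near that circle, with differential $\theta\mapsto(n^{\mathsf T}\mathsf D\theta)n$ on $C_n$. Adjoining the equation $\dot n=0$ shows that it is also smooth in $n$.

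*Step 1: translations of $\chi$ are attainable.* Apply the maps $\pi_n$ at closely spaced points of a piecewise smooth path in $\mathcal E$. By the formula for the differential, this is a first-order scheme for moving $[\chi,n]$ subject to $n^{\mathsf T}\mathsf D\omega=0$. Here $\omega$ is proportional to $\chi\dot n-\dot\chi n-n\times\dot n$, and $n^{\mathsf T}\mathsf D\dot n=0$. The limiting motion is therefore
$$\dot\chi=(n\times\mathsf Dn)\cdot\dot n .$$

The curl of $n\times\mathsf Dn$ is $\operatorname{tr}(\mathsf D)n-3\mathsf Dn$. At an eigenvector for the largest eigenvalue of $\mathsf D$, it is nonzero and normal to $\mathcal E$. By Stokes' theorem, small loops there give all sufficiently small changes of $\chi$, and repeated loops give all real changes. Thus, for any $n,n'\in\mathcal E$ and $\chi_1\in\mathbb R$, the map $[\chi,n]\mapsto[\chi+\chi_1,n']$ is attainable on compact intervals of $\chi$.

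*Step 2: a map with a critical point is attainable.* Choose axes with $\mathsf D=\operatorname{diag}(\delta_1,\delta_2,\delta_3)$ and $\delta_1\ne\delta_3$. Let $n_*\in\mathcal E$ point along $e_2$, and consider the flow with $K_0=e_2e_2^{\mathsf T}$, whose limit map is $\pi_{n_*}$.

In the coordinates $z=\mathbf q/q_0$, the vector $\omega$ is proportional to $\dot z-z\times\dot z$. Since $\omega_2=0$,
$$\dot z_2=z_3\dot z_1-z_1\dot z_3 .$$
For $i=1,3$ we have $z_i(t)=z_i(0)e^{-t/\delta_i}+O(|z(0)|^2e^{-t/C})$, and likewise for the derivatives. Integration shows that $\pi_{n_*}$ sends $z$ to the point of the second axis with coordinate
$$z_2+\beta z_1z_3+O(|z|^3),\qquad \beta=\frac{\delta_1-\delta_3}{\delta_1+\delta_3}\ne0.$$

On the line $z=s(1,\varepsilon,1)$, this coordinate is the smooth function $\varepsilon s+\beta s^2+O(s^3)$. For small $\varepsilon\ne0$ it has a critical point $s=-\varepsilon/(2\beta)+O(\varepsilon^2)\ne0$, with critical value $-\varepsilon^2/(4\beta)+O(\varepsilon^3)\ne0$.

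Let $n\in\mathcal E$ point along this line. On each axis, $\chi$ is a constant multiple of the reciprocal of the coordinate. Hence $\pi_{n_*}[\chi,n]=[\psi(\chi),n_*]$ near some $\chi_*$, where $\psi$ is smooth and $\psi'(\chi_*)=0$.

*Step 3: trapping.* The map $\chi\mapsto\psi(\chi)-\psi(\chi_*)+\chi_*$ sends a small closed interval $\mathcal I$ centered at $\chi_*$ into its interior. Let $\mathcal B$ be the set of $Q$ in a thin closed tube about $C_n$ for which $\pi_n(Q)\in[\mathcal I,n]$. It does not contain $I$.

Apply $\pi_n$, then $\pi_{n_*}$, then the translation by $\chi_*-\psi(\chi_*)$ back to $C_n$. This attainable map sends $\mathcal B$ into its interior. A sufficiently close flow map does the same, and continues to do so when $K_0$ is perturbed to be positive definite. $\square$

For $p\in\mathbb R^3$, define $E_p\theta=(\theta,p\times\theta)$ and $\mathbb D_p=E_p^{\mathsf T}\mathbb DE_p$. This is the damping that opposes rotation about the point $p$.

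**Theorem 5.2.** *Let $\mathbb J,\mathbb D,\Phi$ and the constant $\kappa>0$ be arbitrary. Suppose $\mathbb D_p$ is not a multiple of $I$. Then there is a periodic, piecewise constant schedule with centroid $p$ and arbitrarily small $K>0$ for which a nonempty open set of initial errors does not converge to $(I,0)$.*

*Every ball contains such a point $p$. The schedule can be realized with unit weights and finitely many stationary beacons in that ball, with four non-coplanar beacons visible at every instant.*

*Proof:* For $K=0$, the set
$$\mathcal M=\{x=(I-Q)p,\ \varphi=0\}\cong\mathrm{SO}(3)$$
consists of equilibria. At each of them the linearization is (5), and $\ker H$ is the range of $E_p$. The nonzero eigenvalues have negative real part. Zero is semisimple of multiplicity three, because $\mathbb D_p>0$. So a smooth limit map $\Pi$ exists near $\mathcal M$. The linearization conserves $E_p^{\mathsf T}(\mathbb D\zeta+\mathbb J\varphi)$, so the differential of $\Pi$ on $\mathcal M$ is
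$$(\zeta,\varphi)\mapsto\mathbb D_p^{-1}E_p^{\mathsf T}(\mathbb D\zeta+\mathbb J\varphi).$$

Take $\mathcal B$ and $K_0$ from Lemma 5.1 with $\mathsf D=\mathbb D_p$. Extend $K_0$ periodically and set $K(t)=\epsilon K_0(\epsilon t)/\Phi'(0)$. This perturbs the vector field by $O(\epsilon)$. Solutions starting in a thin closed tube about $\mathcal M$ stay in the domain of $\Pi$, within distance $Ce^{-t/C}+C\epsilon$ of $\mathcal M$.

The map $\Pi$ is constant along the unperturbed flow, so only the perturbation changes it. By the formula for its differential, the image under $\Pi$ of a solution moves with angular velocity
$$-\epsilon\,\mathbb D_p^{-1}S_{K_0}(\Pi)+O(\epsilon e^{-t/C}+\epsilon^2).$$
Over one period it therefore follows (24), in the time $\epsilon t$, with error $O(\epsilon)$.

For small $\epsilon$, the period map consequently preserves the set of points in the tube whose image under $\Pi$ lies in $\mathcal B$. This set is compact, has nonempty interior, and does not contain $(I,0)$. The first assertion follows.

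If $\mathbb D_{22}$ is the translational block of $\mathbb D$, then for $w\neq0$ the matrix
$$\mathbb D_{p+w}+\mathbb D_{p-w}-2\mathbb D_p=2(w^\times)^{\mathsf T}\mathbb D_{22}w^\times$$
has rank two. So at least one of the three matrices on the left is not a multiple of $I$, and every ball contains a suitable point.

Finally, let $w_1,\dots,w_4$ be the vectors $(\pm1,\pm1,\pm1)$ with an even number of minus signs. For each of the finitely many values of $K$, place beacons at $p_i=p+\frac14K^{1/2}w_i$. They have centroid $p$, and $\sum_{i<j}(p_i-p_j)(p_i-p_j)^{\mathsf T}=K$. $\square$

**Remark 5.3.** A further small perturbation gives $K$ distinct eigenvalues. These schedules then satisfy the hypotheses of [1, Theorem 4.1], while the domain of attraction is not dense. This does not affect the energy argument of [1] when $K$ and $p$ are constant.

Choosing the weights to keep $K$ constant is not enough either. If $e_3$ is an eigenvector of a constant $K$, equation (23) only acquires the term $A_{33}$, and still has a positive root for large $\rho$. That instability persists when the circular path of $p$ is approximated by finitely many points.

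**Remark 5.4.** At $p=0$, Theorem 5.2 shows that scalar rotational damping is necessary in Theorem 4.1. For the gains (6), $\mathbb D_p$ is not a multiple of $I$ at any $p\ne0$. Hence $d_*$ in Theorem 4.3 must depend on the excitation when $k,\rho>0$, whereas the gains in Corollary 4.2 do not. Lemma 5.1 also shows that the first-order attitude filter (24) loses almost global convergence for every non-scalar gain matrix.

## 6 Conclusion

With scalar gains in a centered frame, the variational pose estimator is almost globally exponentially stable for all persistently exciting measurements exactly when $jk\le d_r^2$. The anchor extends this guarantee to moving and intermittently visible beacons. In a fixed frame, large rotational damping achieves it at each prescribed level of excitation exactly when $m\bar\kappa\le d_t^2$, and gives an almost global noise bound. No fixed gains achieve it in a fixed frame for all schedules.

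The positive results assume measured velocities, continuous time and $\Phi(s)=s$. The constant $d_*$ is not computed explicitly. The sharp condition for non-scalar rotational inertia in the centered frame remains open, as does the corresponding result for the variational integrator of [1].
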